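\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\dkl}{D_{\rm KL}}
\newcommand{\idea}[2]{\begin{center}\fbox{\parbox{0.9\linewidth}{\centering\textbf{Idea #1.} #2}}\end{center}}

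\title{Optimal Multiscale Learning of Analytic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistical and computational exponents for learning nonlinear real-analytic operators between Sobolev spaces, uniformly over a Sobolev ball, from noisy evaluations at Gaussian inputs. The minimax exponent is the one known for linear operators with a single additional term, which is caused by quadratic maps. Multiplying each input by a random scalar removes this term, and analytic operators then have the same exponents as linear ones. One explicit multilevel estimator attains the minimax exponent and has the smallest cost exponent among all algorithms that access the data through adaptive linear measurements. For linear operators, it improves on the cost of dense least squares.
\end{abstract}

\section{Introduction}

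In operator learning, a map $\G$ between function spaces is to be recovered from examples
\begin{equation}\label{eq:model}
f_i=\G(u_i)+w_i,\qquad 1\le i\le N .
\end{equation}
The inputs $u_i$ are typically Gaussian random fields, and $w_i$ is noise. Two basic questions are how many examples and how much computation a given accuracy requires.

Chen and Sanz-Alonso \cite{CS} studied both questions for bounded \emph{linear} maps $H^s\to H^{-s'}$ on the $d$-dimensional torus. In their model the input covariance is $(I-\Delta)^{-r_1}$, the noise covariance is $(I-\Delta)^{-r_2}$, and the loss is the largest $H^{-t'}$ error over a ball of $H^t$. They found the minimax exponent
\begin{equation}\label{eq:glin}
\gamma_{\rm lin}=\min\Big\{\frac12,\ \frac{t-s}{2(r_1-s)+d},\ \frac{t'-s'}{(2(-r_2-s')+d)_+}\Big\}
\end{equation}
and the cost of attaining it by dense least squares. Most solution operators of interest, however, are nonlinear, and dense least squares is only one family of algorithms. This paper removes both restrictions. We assume only that $\G:H^s\to H^{-s'}$ is real-analytic near the test ball. The radius of analyticity may be arbitrarily small, and $\G$ is arbitrary elsewhere.

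Theorem~\ref{thm:rate} shows that the minimax risk over this class is $N^{-\gamma_{\rm an}+o(1)}$, where
\begin{equation}\label{eq:gan}
\gamma_{\rm an}=\min\Big\{\gamma_{\rm lin},\ \frac{2(r_1-s)-d}{4(r_1-s)-d}\Big\}.
\end{equation}
Nonlinearities of all degrees thus contribute just one new term, which we call the \emph{trace obstruction}. It arises because the energy of a Gaussian field in a high frequency band is almost deterministic, so that a dependence on this energy is hard to tell from a constant. The term is inactive when $t\le r_1-d/2$. It disappears for every $t$ if each input is multiplied by an independent random scalar, and the minimax exponent is then exactly $\gamma_{\rm lin}$.

Theorem~\ref{thm:cost} identifies the computational complexity. For linear operators, and for analytic operators with randomly scaled inputs, accuracy $\eps$ costs $\eps^{-\kappa_{\rm lin}+o(1)}$. For analytic operators with Gaussian inputs it costs $\eps^{-\kappa_{\rm an}+o(1)}$. Here
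\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_{\rm lin}&=\max\Big\{2,\ \frac{2(r_1-s)+2d}{t-s},\ \frac{d+(2(-r_2-s')+d)_+}{t'-s'}\Big\},\\
\kappa_{\rm an}&=\max\Big\{\kappa_{\rm lin},\ \frac{4(r_1-s)}{2(r_1-s)-d}\Big\}.
\end{aligned}
\end{equation}
The upper bounds count all arithmetic. The lower bounds count only the scalar measurements taken from the data, and they hold for adaptive randomized algorithms with an unlimited supply of examples. Finally, Theorem~\ref{thm:active} gives the minimax exponent when the learner chooses the inputs.

Section~\ref{sec:main} states the theorems, and Section~\ref{sec:ideas} explains the ideas behind them. Section~\ref{sec:rate} treats the minimax rate and Section~\ref{sec:cost} the cost. Appendix~\ref{app} proves the supporting lemmas.

\subsection{Related work}

Lipschitz and finitely differentiable operators cannot be learned at algebraic rates \cite{KLM,AMP}, whereas holomorphic operators can \cite{ADM,RWZ}. The survey \cite{BFN} lists minimax rates under noise among the open questions of the subject. The closest nonlinear result is that of Hoang, Wang and Zech \cite{HWZ}. For inputs with bounded, uniformly distributed coefficients, they find the mean-square minimax exponent of a holomorphic class and show that affine maps already force it. Their upper and lower bounds for the uniform loss have different exponents. Their class and design differ from ours.

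For Gaussian inputs, mean-square approximation rates by Hermite polynomials are proved in \cite{DNSZ,MMSZ}. Adcock, Brugiapaglia and Wang \cite{ABW} give uniform upper bounds for extrapolating holomorphic operators from bounded inputs with bounded noise. We know of no earlier matching bounds for analytic operators under a uniform loss and statistical noise. Nor do we know of a cost lower bound for the problem of \cite{CS} that goes beyond a fixed family of algorithms.

Several of our tools are borrowed. The triangular estimation region, the scale-dependent sample sizes and the three linear hard families come from \cite{CS}; see \cite{Giles,HNTW} for multilevel sampling in general. Treating the leading variables separately is standard for parametric PDEs \cite{CDS}. Estimating Hermite coefficients by cross-correlation goes back to Wiener and to Lee and Schetzen \cite{LS}, and converting them into Taylor coefficients by traces is a form of the Hu--Meyer formula \cite{HM}. Imaginary Gaussian noise and extrapolation in the variance appear in \cite{SC}, and several input amplitudes are used to identify Volterra systems in \cite{BTC,Orc}. Our use of Assouad's method with adaptive measurements follows \cite{ACD}. Regression with a budget on the entries that may be read is studied in \cite{CSS,HK}.

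\subsection{Notation}

Let $(\varphi_n)_{n\ge1}$ be a real orthonormal eigenbasis of $I-\Delta$ on $\mathbb T^d$, with eigenvalues $1=\lambda_1\le\lambda_2\le\cdots$, so that $\lambda_n\asymp n^{2/d}$. We put $\|v\|_{H^r}^2=\sum_n\lambda_n^r\langle v,\varphi_n\rangle^2$. Unlabelled norms are those of $H^s$, of $H^{-s'}$, or of multilinear maps between them, and $\|\cdot\|_2$ is the Euclidean norm. Multi-indices are finitely supported, with $|\nu|=\sum_j\nu_j$ and $\nu!=\prod_j\nu_j!$. We write $\He_I(x)=\prod_n\He_{I_n}(x_n)$ for the monic Hermite polynomials. They are orthogonal under the standard Gaussian law, with $\E\He_I^2=I!$.

The constants $c,C$, and those hidden in $\lesssim$ and $\asymp$, depend only on the fixed parameters of the problem. A subscript $\log$ allows logarithmic factors. Given an accuracy $\eps$, we set $L=\log(1/\eps)$ and write
\[
A\lessapprox B\qquad\text{if}\qquad A\le\exp\Big(CL\,\frac{\log\log L}{\log L}\Big)B .
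\]
This factor is $\eps^{-o(1)}$. All estimates are for $\eps$ small enough and $N$ large enough.

\section{Main results}\label{sec:main}

Throughout, $r_1-d/2>s$, $t>s$, $t'>s'$ and $r_2\in\R$.

\begin{definition}[Analytic class]\label{def:class}
Let $K\subset H^t$ be bounded and let $\delta,R>0$. The class $\mcH=\mcH(K,\delta,R)$ consists of the Borel maps $\G:H^s\to H^{-s'}$ such that, for every $v\in K$, there are symmetric $n$-linear maps $\G_{v,n}$ with
\[
\|\G_{v,n}\|\le R\delta^{-n},\qquad \G(v+z)=\sum_{n\ge0}\G_{v,n}(z,\dots,z)\quad\text{for }\|z\|<\delta .
\]
\end{definition}

We write $\mcO$ for the linear maps $H^s\to H^{-s'}$ of norm at most $R$. The loss is
\[
\|\widehat\G-\G\|_K:=\sup_{v\in K}\|\widehat\G(v)-\G(v)\|_{H^{-t'}} .
\]
In the theorems, $K=\{v:\|v\|_{H^t}\le\rho\}$ with $\rho>0$ arbitrary. On linear maps the loss is then $\rho$ times the operator norm used in \cite{CS}.

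The data follow \eqref{eq:model} with
\[
u_i=\tau_ig_i,\qquad g_i\sim\mathcal{GP}(0,(I-\Delta)^{-r_1}),\qquad w_i\sim\mathcal{GP}(0,(I-\Delta)^{-r_2}),
\]
where all $\tau_i,g_i,w_i$ are independent. In the \emph{Gaussian design}, $\tau_i=1$. In the \emph{mixed design}, $\tau_i$ is uniform on $[1,2]$ and is recorded with the data. With the exponents \eqref{eq:glin}--\eqref{eq:kappa}, set
\[
(\gamma,\kappa):=\begin{cases}(\gamma_{\rm an},\kappa_{\rm an})&\text{in the Gaussian design,}\\ (\gamma_{\rm lin},\kappa_{\rm lin})&\text{in the mixed design.}\end{cases}
\]

\begin{theorem}[Minimax risk]\label{thm:rate}
For all $\rho,\delta,R>0$ and in either design,
\[
N^{-\gamma}\ \lesssim_{\log}\ \inf_{\widehat\G}\sup_{\G\in\mcH}\E\|\widehat\G-\G\|_K\ \le\ N^{-\gamma}\exp\Big(C\log N\,\frac{\log\log\log N}{\log\log N}\Big).
\]
In particular, the minimax risk is $N^{-\gamma+o(1)}$.
\end{theorem}

\begin{proof}
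Combine Proposition~\ref{prop:upper}, applied with $\eps=N^{-\gamma}$, and Proposition~\ref{prop:lower}.
\end{proof}

To define cost, we give an algorithm an infinite sequence of examples. A \emph{measurement} returns the exact value of $\tau_i$, of $\langle u_i,\psi\rangle$ with $\psi\in H^{-s}$, or of $\langle f_i,\psi\rangle$ with $\psi\in H^{s'}\cap H^{-r_2}$. The index $i$ and the test function $\psi$ may depend on earlier answers and on internal randomness. Each measurement and each real operation (arithmetic, comparison, $\exp$, $\log$) costs one unit. For a class $\mathcal C$, let $\Cost_{\mathcal C}(\eps)$ be the least budget within which an algorithm can compute the coefficients of an estimator with $\sup_{\G\in\mathcal C}\E\|\widehat\G-\G\|_K\le\eps$. Our lower bounds hold however the estimator is represented.

\begin{theorem}[Computational complexity]\label{thm:cost}
For all $\rho,\delta,R>0$ and in either design,
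\[
\Cost_{\mcH}(\eps)=\eps^{-\kappa+o(1)},\qquad \Cost_{\mcO}(\eps)\asymp_{\log}\eps^{-\kappa_{\rm lin}} .
\]
These costs are attained by algorithms that use $\eps^{-1/\gamma+o(1)}$ and $\eps^{-1/\gamma_{\rm lin}+o(1)}$ examples, respectively.
\end{theorem}

\begin{proof}
The upper bounds follow from Propositions~\ref{prop:upper}, \ref{prop:cost} and~\ref{prop:linear}, after decreasing $\eps$ by a subpolynomial or a logarithmic factor. The lower bounds are Proposition~\ref{prop:costlower}.
\end{proof}

\begin{theorem}[Chosen inputs]\label{thm:active}
Suppose that the learner may choose each $u_i\in H^s$ in \eqref{eq:model} after seeing the earlier examples. Then the minimax risk over $\mcH$ is $N^{-\gamma_{\rm ch}+o(1)}$, where
\[
\gamma_{\rm ch}=\min\Big\{\frac12,\ \frac{t-s}{2d},\ \frac{t'-s'}{(2(-r_2-s')+d)_+}\Big\}.
\]
The mixed design approaches this exponent as $r_1\downarrow s+d/2$.
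\end{theorem}

The proof is at the end of Subsection~\ref{ssec:lower}.

\begin{remark}[Scope]
The upper bound holds for every bounded $K\subset H^t$, and the estimator does not depend on $K$, $\delta$ or $R$. It applies to \emph{every} Borel map that is real-analytic on an $H^s$-neighborhood of the closure of $K$. Indeed, a series with constants $(\delta,R)$ at one point can be re-expanded with constants $(\delta/2,2R)$ at all points within distance $\delta/2$, and the closure of $K$ is compact in $H^s$.

An example is the Darcy map, which sends $u$ to the mean-zero solution $y$ of $-\nabla\cdot(e^u\nabla y)=y_0$, for a fixed mean-zero $y_0\in H^{-1}$. It is a composition of bounded linear maps, the exponential on $L^\infty$ and operator inversion. It is therefore real-analytic from $H^s$ to $H^1$ for every $s>d/2$.
\end{remark}

\begin{remark}[Comparison with dense least squares]
The cost exponent in \cite[Proposition 5.1]{CS} is $\max\{\kappa_{\rm in},\kappa_{\rm out}\}$. Here $\kappa_{\rm out}$ is the third term of $\kappa_{\rm lin}$, while
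\[
\kappa_{\rm in}=2+\frac{2d}{\min\{r_1,t\}-s}+\frac{(2(r_1-t)+d)_+}{t-s}\ \ge\ \max\Big\{2,\frac{2(r_1-s)+2d}{t-s}\Big\}+\frac d{t-s}.
\]
So $\kappa_{\rm out}$ is a barrier for all algorithms, and $\kappa_{\rm in}$ can always be lowered. For example, let $d=1$, $s=s'=r_2=0$, $r_1=t=2$ and $t'=1$. The cost bound of \cite{CS} for linear maps is $\eps^{-7/2}$, whereas all analytic maps can be learned at cost $\eps^{-3+o(1)}$, with $\gamma_{\rm an}=\gamma_{\rm lin}=2/5$. If instead $t=4$, the trace obstruction is active: $\gamma_{\rm an}=3/7$ and $\gamma_{\rm lin}=1/2$.
\end{remark}

\begin{remark}[Limitations]
Our estimators use the input law specified by the model. The least-squares estimator of \cite{CS} also works for unknown covariances that are spectrally equivalent to it, and we claim no upper bound in that setting. We determine exponents only. The subpolynomial factor in our bound is large at practical sample sizes.
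\end{remark}

\section{Main ideas}\label{sec:ideas}

This section fixes coordinates and then outlines the argument informally. The proofs use only the definitions.

\subsection{Spectral coordinates and localization}

Put
\[
\alpha=\frac{r_1-s}{d}>\frac12,\quad a=\frac{t-s}d,\quad b=\frac{t'-s'}d,\quad \eta=\frac{-r_2-s'}d,\quad \beta=(2\eta+1)_+ .
\]
The vectors $e_n=\lambda_n^{-s/2}\varphi_n$ and $e_n'=\lambda_n^{s'/2}\varphi_n$ form orthonormal bases of $H^s$ and $H^{-s'}$. We write $v[n]$ for the $n$-th coordinate in either basis. Then
\[
g[n]=\sigma_nx_n,\quad w[n]=\varsigma_n\xi_n,\quad \|v\|_{H^t}^2\asymp\sum_nn^{2a}v[n]^2,\quad \|f\|_{H^{-t'}}^2\asymp\sum_nn^{-2b}f[n]^2 .
\]
Here $x_n,\xi_n$ are independent standard Gaussians, $1\ge\sigma_n\asymp n^{-\alpha}$, $\varsigma_n\asymp n^\eta$ and $\sigma_1=\varsigma_1=1$.

Write $v=v^-+v^+$, where $v^-\in\R^m$ collects the first $m\approx L^\vartheta$ coordinates. We fix $\vartheta$ such that
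\begin{equation}\label{eq:theta}
2\alpha\vartheta>1,\qquad \vartheta<1,\qquad 2(\alpha-a)\vartheta<1,
\end{equation}
which is possible because $\alpha>1/2$ and $a>0$. By the first inequality, $u_i^+$ is small in every example. By the second, a fine grid in $\R^m$ has only $\eps^{-o(1)}$ cells. By the third, each cell that meets the projection of $K$ receives an $\eps^{o(1)}$ fraction of the data.

\idea{I}{At a subpolynomial price, an analytic operator can be replaced by a polynomial of degree $O(L/\log L)$ on each cell of a grid in the leading modes.}

\subsection{Hermite coefficients and traces}

Correlating outputs with Hermite polynomials estimates Gaussian averages of the derivatives of $\G$. To evaluate $\G$ at a given point, the averaging must be undone by subtracting traces of higher derivatives. Consider the functional
\[
u\mapsto p^{-2\alpha}\sum_{p<n\le2p}\big(u[n]^2/\sigma_n^2-1\big).
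\]
Its Hessian is bounded and its standard deviation is of order $p^{1/2-2\alpha}$. Its value at $0$ is much larger, of order $p^{1-2\alpha}$. The functional cannot be detected when $N\ll p^{4\alpha-1}$, which gives the second term in \eqref{eq:gan}.

\idea{II}{Passing from Gaussian averages to point values requires traces, and estimating them is the one new obstruction.}

\subsection{Simplex geometry}

A block of the resulting expansion involves many input scales. Its size, variance and cost are nevertheless controlled by three numbers. These are the product $P$ of the dimensions paired with the test input, the product $\bar P$ of the traced dimensions, and the output dimension $q$. The blocks that matter fill a simplex in $(\log P,\log\bar P,\log q)$. On this simplex the logarithms of the sample size and of the cost are affine, so only the vertices count. At a vertex, at most one of the three numbers is large. There, bounding operator norms by Hilbert--Schmidt norms loses nothing, and the arithmetic is no more expensive than reading the data.

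\idea{III}{Both exponents are decided at the four vertices of a simplex, and each vertex is realized by a linear or quadratic operator.}

\subsection{Random amplitudes}

If $F$ is a polynomial of degree $k$, then $\tau\mapsto\E F(v+\tau g^+)$ is a polynomial of degree at most $k$. Its value at $0$ is $F(v)$. Extrapolating from $[1,2]$ to $0$ amplifies errors by at most $C^k$, which is subpolynomial by Idea I.

\idea{IV}{One random scalar per input replaces all traces by a one-dimensional extrapolation, and so deletes the fourth vertex.}

\section{Minimax rate}\label{sec:rate}

\subsection{Minimax upper bound}\label{ssec:upper}

In this subsection $K$ is any bounded subset of $H^t$. With $\vartheta$ as in \eqref{eq:theta}, set
\[
\zeta=\tfrac12\min\{a\vartheta,\ \alpha\vartheta-\tfrac12,\ 1\},\qquad m=\lceil L^\vartheta\rceil,\qquad k=\Big\lceil\frac{L}{\gamma\zeta\log L}\Big\rceil .
\]
These choices give
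\begin{equation}\label{eq:small}
(C\log L)^k\lessapprox1,\qquad L^{Cm}\lessapprox1,\qquad \exp\big(Cm^{2(\alpha-a)_+}\big)\lessapprox1,\qquad L^{-\zeta k}\le\eps^{1/\gamma}.
\end{equation}

\paragraph{Leading modes.}
Tile $\R^m$ by half-open cubes of side $L^{-\alpha-1}$. The \emph{cells} are the cubes $Q$ that meet $[-L,L]^m$. For $\mu\in\{0,\dots,k\}^m$, let $\ell_{Q,\mu}$ be the tensor Legendre polynomials, orthonormal for the uniform probability measure on $Q$. On $Q$ they are bounded by $(2k+1)^{m/2}\lessapprox1$, and the number of pairs $(Q,\mu)$ is $\lessapprox1$. Let $\pi_\tau$ be the density of $u^-$ given $\tau$.

\paragraph{Remaining modes.}
For $j\ge0$ put $p_j=2^jm$ and $\Lambda_j=\{n:p_j<n\le2p_j\}$, and let $v_{\Lambda_j}$ be the corresponding part of $v$. Put $\bar p_j=p_j$ if $p_j>k$, and $\bar p_j=1$ otherwise. For $j'\ge0$, let $\Pi_{j'}$ project onto the $e_n'$ with $2^{j'}\le n<2^{j'+1}$.

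A pair of multi-indices $\nu=(\nu_j)$, $\omega=(\omega_j)$ is \emph{admissible} if $|\nu|+2|\omega|\le k$. In the mixed design we also require $\omega=0$. A \emph{block} is a triple $B=(\nu,\omega,j')$ with $(\nu,\omega)$ admissible. To a block we attach the numbers
\[
P=\prod_jp_j^{\nu_j},\qquad \bar P=\prod_j\bar p_j^{\,\omega_j},\qquad q=2^{j'},\qquad W_B=P^a\bar P^{2\alpha-1}q^b .
\]

\begin{definition}[Estimation region and sample sizes]
Let $\mcE=\{B:W_B\le1/\eps\}$. For $B\in\mcE$, let $N_B=\lceil n_B\rceil$, where
\[
n_B=\eps^{-2}P^{2\alpha+1-2a}\,\bar P\,q^{\beta-2b}.
\]
\end{definition}

Let $\mcI_\nu$ be the set of multi-indices $I=(I_n)_{n>m}$ with $\sum_{n\in\Lambda_j}I_n=\nu_j$ for every $j$. Write $(v/\sigma)^I=\prod_n(v[n]/\sigma_n)^{I_n}$, and define
\[
\Psi_{I,\omega}(x)=\Big(-\frac12\Big)^{|\omega|}\sum_{J\in\mcI_\omega}\frac{\He_{I+2J}(x)}{I!\,J!}.
\]

\paragraph{Amplitude.}
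In the Gaussian design let $\chi\equiv1$. In the mixed design let $\chi=\sum_{n\le k}\ell_n(0)\ell_n$, where $\ell_n$ are the orthonormal Legendre polynomials of $[1,2]$. In that design,
\begin{equation}\label{eq:chi}
\E[\chi(\tau)H(\tau)]=H(0)\quad\text{for every polynomial $H$ of degree at most $k$.}
\end{equation}
Since $|\ell_n(0)|\le6^n\sqrt{2n+1}$, we have $\E\chi(\tau)^2\le C^k$ in both designs. With $x_n=u[n]/(\tau\sigma_n)$, the features used by the estimator are
\[
\Phi_{Q,\mu,I,\omega}(u,\tau)=\frac{\mathbf 1_Q(u^-)\,\ell_{Q,\mu}(u^-)}{|Q|\,\pi_\tau(u^-)}\ \chi(\tau)\,\tau^{-|I|}\ \Psi_{I,\omega}(x).
\]

\medskip\hrule\smallskip
\noindent\textbf{Algorithm: Construction of the estimator $\widehat\G$}
\smallskip\hrule\smallskip

\noindent\textbf{Input:} Accuracy $\eps$ and $N=\lceil\eps^{-1/\gamma}\rceil$ examples.

\noindent\textbf{Step 1:} For each $B=(\nu,\omega,j')\in\mcE$, each $(Q,\mu)$ and each $I\in\mcI_\nu$, compute
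\[
\widehat c_{B,Q,\mu,I}=\frac1{N_B}\sum_{i\le N_B}\Phi_{Q,\mu,I,\omega}(u_i,\tau_i)\,\Pi_{j'}f_i .
\]
\noindent\textbf{Step 2:} If $v^-$ lies in a cell $Q$, set
\[
\widehat\G_B(v)=\sum_\mu\sum_{I\in\mcI_\nu}\ell_{Q,\mu}(v^-)\,(v/\sigma)^I\,\widehat c_{B,Q,\mu,I},
\]
and let $\widehat\G(v)$ be the projection of $\sum_{B\in\mcE}\widehat\G_B(v)$ onto the centered ball of radius $L$ in $H^{-t'}$. For all other $v$, set $\widehat\G(v)=0$.
\smallskip\hrule\medskip

The first lemma shows that Step 1 has enough examples. It will also give the cost.

\begin{lemma}[Vertices]\label{lem:vertex}
Every $B\in\mcE$ satisfies $1\le n_B\le\eps^{-1/\gamma}$ and $N_BP\bar Pq\le2\eps^{-\kappa}$.
\end{lemma}

\begin{proof}
We have $n_B=(\eps W_B)^{-2}P^{2\alpha+1}\bar P^{4\alpha-1}q^\beta\ge1$, and so $N_B\le2n_B$. The logarithms of $n_B$ and $n_BP\bar Pq$ are affine in $(\log P,\log\bar P,\log q)$. This point lies in the simplex with the following vertices, where unlisted variables equal $1$.
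\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
&P=\bar P=q=1&P=\eps^{-1/a}&q=\eps^{-1/b}&\bar P=\eps^{-1/(2\alpha-1)}\\\hline
n_B&\eps^{-2}&\eps^{-(2\alpha+1)/a}&\eps^{-\beta/b}&\eps^{-(4\alpha-1)/(2\alpha-1)}\\
n_BP\bar Pq&\eps^{-2}&\eps^{-(2\alpha+2)/a}&\eps^{-(\beta+1)/b}&\eps^{-4\alpha/(2\alpha-1)}
\end{array}
\]
The last column is absent in the mixed design. The row maxima are $\eps^{-1/\gamma}$ and $\eps^{-\kappa}$.
\end{proof}

\begin{proposition}[Minimax upper bound]\label{prop:upper}
The estimator satisfies $\sup_{\G\in\mcH}\E\|\widehat\G-\G\|_K\lessapprox\eps$.
\end{proposition}

Call a cell $Q$ \emph{active} if $K_Q=\{v\in K:v^-\in Q\}$ is nonempty. The sets $K_Q$ cover $K$. For an active cell, fix $v_Q\in K_Q$ and let $F_Q$ be the Taylor polynomial of $\G$ of degree $k$ at $v_Q$.

Write $\partial_v^\nu=\prod_j(\partial_{v_{\Lambda_j}})^{\nu_j}$ for a product of directional derivatives. For a continuous polynomial $F:H^s\to H^{-s'}$ and an admissible pair, define
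\begin{equation}\label{eq:component}
F^{\nu,\omega}(v)=\frac{(-1)^{|\omega|}}{\nu!\,(2\omega)!}\,\E\big[(\partial_v^\nu\partial_{z'}^{2\omega}F)(v^-+z)\big].
\end{equation}
In the Gaussian design, $z$ and $z'$ are independent copies of $g^+$. In the mixed design, $z=z'=0$. Finally, let $\Omega$ be the event that $\|u_i^+\|\le\delta/4$ for all $i\le N$.

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For $v\in K_Q$, Lemma~\ref{lem:expansion} below gives
\[
\sum_{B\in\mcE}\widehat\G_B(v)-\G(v)
=\big(F_Q(v)-\G(v)\big)-\sum_{B\notin\mcE}\Pi_{j'}F_Q^{\nu,\omega}(v)
+\sum_{B\in\mcE}\big(\widehat\G_B(v)-\Pi_{j'}F_Q^{\nu,\omega}(v)\big).
\]
The first two terms are $\lessapprox\eps$ in $H^{-t'}$, uniformly in $v$, by Lemmas~\ref{lem:local} and~\ref{lem:bias}. For the third we sum Lemma~\ref{lem:var} over the $\lessapprox1$ pairs $(B,Q)$. Once $L\ge R$, the projection in Step 2 fixes $\G(v)$ and therefore does not increase the error. Hence $\E[\mathbf 1_\Omega\|\widehat\G-\G\|_K]\lessapprox\eps$. On $\Omega^c$ the error is at most $L+R$, and $\mathbb P(\Omega^c)\le\eps^2$ by Lemma~\ref{lem:local}.
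\end{proof}

The four lemmas used above are proved in Appendices~\ref{app:exp}--\ref{app:var}.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $F$ be a continuous polynomial of degree at most $k$, and let $v\in H^t$ with $v^-\in Q$. Then $F(v)=\sum F^{\nu,\omega}(v)$, the sum over admissible pairs being absolutely convergent. Moreover,
\begin{equation}\label{eq:reproduce}
F^{\nu,\omega}(v)=\sum_\mu\sum_{I\in\mcI_\nu}\ell_{Q,\mu}(v^-)\,(v/\sigma)^I\,\E\big[\Phi_{Q,\mu,I,\omega}(u,\tau)F(u)\big].
\end{equation}
\end{lemma}

\begin{lemma}[Localization]\label{lem:local}
We have $\mathbb P(\Omega^c)\le\eps^2$. For every active cell $Q$:
\begin{enumerate}
\item[(i)] $\|F_Q(v)-\G(v)\|\lesssim\eps$ for $v\in K_Q$;
\item[(ii)] $\E(\|y+\tau g^+-v_Q\|/\delta)^l\le L^{-\zeta l}$ for $y\in Q$, $\tau\in[0,2]$ and integers $0\le l\le L$;
\item[(iii)] $(|Q|\pi_\tau(y))^{-1}\lessapprox1$ for $y\in Q$ and $\tau\in[1,2]$.
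\end{enumerate}
\end{lemma}

\begin{lemma}[Bias]\label{lem:bias}
We have $|\mcE|\lessapprox1$. Uniformly over active $Q$ and $v\in K_Q$,
\[
\sum_{B\notin\mcE}\|\Pi_{j'}F_Q^{\nu,\omega}(v)\|_{H^{-t'}}\lessapprox\eps .
\]
\end{lemma}

\begin{lemma}[Variance]\label{lem:var}
Uniformly over $B\in\mcE$ and active $Q$,
\[
\E\big[\mathbf 1_\Omega\|\widehat\G_B-\Pi_{j'}F_Q^{\nu,\omega}\|_{K_Q}\big]\lessapprox\eps .
\]
\end{lemma}

\subsection{Minimax lower bound}\label{ssec:lower}

We return to $K=\{v:\|v\|_{H^t}\le\rho\}$.

\begin{proposition}[Minimax lower bound]\label{prop:lower}
An estimator based on $N$ examples that has risk at most $\eps$ on $\mcH$ must have $N\gtrsim_{\log}\eps^{-1/\gamma}$.
\end{proposition}

We obtain the statistical and computational lower bounds from the same finite-dimensional problems. In each of them, an example consists of a \emph{visible} part and a \emph{hidden} vector in $\R^p$. A \emph{$T$-query procedure} sees the visible parts of $T$ independent examples. It then evaluates $T$ adaptively chosen linear functionals, each of a single hidden vector, and outputs an estimate $\widehat\theta$.

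\begin{lemma}[Adaptive queries]\label{lem:query}
Let $x$ and $\xi$ be standard Gaussian, let $\tau\in[1,2]$, and let the three be independent. There are absolute constants $c,C>0$ such that the following hold for every $T$-query procedure.
\begin{enumerate}
\item[(i)] Let $x\in\R^p$ be hidden, and let $\tau$ and $y=\tau\langle\theta,x\rangle+\xi$ be visible. Suppose $\theta\in\{\pm h\}^p$ with $h\sqrt p\le1/4$. If $h^2T\log(2T)\le cp$, then $\sup_\theta\E\|\widehat\theta-\theta\|_2\ge ch\sqrt p$.
\item[(ii)] Let $\tau x\theta+\xi\in\R^p$ be hidden, and let $\tau$ and $x\in\R$ be visible. Suppose $\|\theta\|_2\le2h\sqrt p$ and $p\ge C$. If $T\le p/2$ or $h^2T\log(2T)\le cp$, then $\sup_\theta\E\|\widehat\theta-\theta\|_2\ge ch\sqrt p$.
\item[(iii)] Let $x\in\R^p$ be hidden, and let $y=\theta(\|x\|_2^2-p)+\xi$ be visible. Suppose $\theta\in\{0,h\}$ with $hp\le1/8$. If $h^2T\log(2T)\le c$, then $\sup_\theta\E|\widehat\theta-\theta|\ge ch$.
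\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:query}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We use four families $\{\G_\theta\}$, with sums running over $p<n\le2p$. If $c_0$ is a small enough constant, all four lie in $\mcH$ and the first three lie in $\mcO$. From an estimator $\widehat\G$ we obtain $\widehat\theta$ by minimizing $\|\widehat\G-\G_\theta\|_K$, so that $\|\G_{\widehat\theta}-\G_\theta\|_K\le2\|\widehat\G-\G_\theta\|_K$.

In Cases 2--4, the coordinates of $g_i$ and $w_i$ that do not enter the stated reduction are independent of everything else and have a known law. A procedure can generate them itself. An estimator based on $N$ complete examples is therefore a $T$-query procedure with $T=pN$.

\paragraph{Case 1: coarse scale.}
Let $\G_\theta(u)=\theta u[1]e_1'$ with $\theta=\pm C\eps$. The Kullback--Leibler divergence between the two laws of $N$ examples is $\lesssim N\eps^2$. Le Cam's two-point bound \cite[Chapter 2]{Tsy} gives $N\gtrsim\eps^{-2}$.

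\paragraph{Case 2: input side.}
Let
\[
\G_\theta(u)=\Big(\sum_n\theta_nu[n]/\sigma_n\Big)e_1',\qquad \theta\in\{\pm h\}^p,\quad h=c_0p^{-\alpha-1/2}.
\]
Then $\|\G_\theta\|\lesssim c_0$ and $\|\G_\theta-\G_{\theta'}\|_K\asymp p^{\alpha-a}\|\theta-\theta'\|_2$. With $y=f[1]$ this is problem (i). The risk is thus $\gtrsim p^{-a}$ unless $T\log(2T)\gtrsim p^{2\alpha+2}$. Take $p=\lfloor c\eps^{-1/a}\rfloor$ with $c$ small. Then
\[
T\gtrsim_{\log}\eps^{-(2\alpha+2)/a},\qquad N\gtrsim_{\log}\eps^{-(2\alpha+1)/a}.
\]

\paragraph{Case 3: output side.}
Let
\[
\G_\theta(u)=u[1]\sum_n\varsigma_n\theta_ne_n',\qquad \|\theta\|_2\le2h\sqrt p,\quad h=c_0p^{-\eta-1/2}.
\]
Then $\|\G_\theta\|\lesssim c_0$ and $\|\G_\theta-\G_{\theta'}\|_K\asymp p^{\eta-b}\|\theta-\theta'\|_2$. With hidden vector $(f[n]/\varsigma_n)_n$ this is problem (ii). The risk is thus $\gtrsim p^{-b}$ unless $T\log(2T)\gtrsim\max\{p,p^{2\eta+2}\}=p^{\beta+1}$. Taking $p=\lfloor c\eps^{-1/b}\rfloor$ gives
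\[
T\gtrsim_{\log}\eps^{-(\beta+1)/b},\qquad N\gtrsim_{\log}\eps^{-\beta/b}.
\]

\paragraph{Case 4: trace (Gaussian design only).}
Let
\[
\G_\theta(u)=\theta\sum_n\big(u[n]^2/\sigma_n^2-1\big)e_1',\qquad \theta\in\{0,h\},\quad h=c_0p^{-2\alpha}.
\]
This quadratic map and its two derivatives are $O(c_0)$ on $K$, and $\G_\theta(0)=-\theta pe_1'$. With $y=f[1]$ this is problem (iii). The risk is thus $\gtrsim p^{1-2\alpha}$ unless $T\log(2T)\gtrsim p^{4\alpha}$. Taking $p=\lfloor c\eps^{-1/(2\alpha-1)}\rfloor$ gives
\[
T\gtrsim_{\log}\eps^{-4\alpha/(2\alpha-1)},\qquad N\gtrsim_{\log}\eps^{-(4\alpha-1)/(2\alpha-1)}.
\]

The four bounds on $N$ form the first row of the table in Lemma~\ref{lem:vertex}.
\end{proof}

We will use Assouad's lemma in the following averaged form. Let $\theta\in\{\pm h\}^p$, let $\mathbb P_\theta$ be the law of the observations, and let $\theta^{(n)}$ be $\theta$ with its $n$-th sign flipped. Then
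\begin{equation}\label{eq:assouad}
\max_\theta\sum_n\dkl(\mathbb P_\theta\|\mathbb P_{\theta^{(n)}})\le\frac p2\quad\Longrightarrow\quad\max_\theta\E\|\widehat\theta-\theta\|_2\ge\frac{h\sqrt p}4 .
\end{equation}
Indeed, by the Pinsker and Cauchy--Schwarz inequalities, the total variation distance between neighbors is at most $1/2$ on average. Under the uniform prior, the expected number of wrong signs is then at least $p/4$. Finally, $\|\widehat\theta-\theta\|_2$ is at least $h/\sqrt p$ times the number of wrong signs.

\begin{proof}[Proof of Theorem~\ref{thm:active}]
The upper bound follows from Theorem~\ref{thm:rate} for the mixed design, since $\gamma_{\rm lin}\to\gamma_{\rm ch}$ as $r_1\downarrow s+d/2$.

For the lower bound, multiply each family below by the indicator of $\{\|u\|<\rho+\delta\}$. This preserves membership in $\mcH$ and makes larger inputs uninformative. Case 1 gives the bound $N^{-1/2}$ as before. For $\theta\in\{\pm c_0p^{-1/2}\}^p$, consider the maps $(\sum_n\theta_nu[n])e_1'$ and $u[1]\sum_n\theta_ne_n'$. By the chain rule, the sum in \eqref{eq:assouad} is $\lesssim N/p$ for the first family and $\lesssim Np^{-2\eta}$ for the second, however the inputs are chosen. For the first, $p=\lceil CN^{1/2}\rceil$ gives risk $\gtrsim p^{-a}\asymp N^{-a/2}$. For the second, if $\beta>0$, then $p=\lceil CN^{1/\beta}\rceil$ gives risk $\gtrsim p^{-b}\asymp N^{-b/\beta}$.
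\end{proof}

\section{Computational cost}\label{sec:cost}

\subsection{Cost of the multilevel estimator}

We first count multi-indices. Since $\binom{p+l-1}{l}\le\min\{p^l,2^{p+l}\}$ and $\sum_{j:p_j\le k}p_j\le2k$,
\begin{equation}\label{eq:count}
|\mcI_\nu|\le P,\qquad |\mcI_\omega|=\prod_j\binom{p_j+\omega_j-1}{\omega_j}\le8^k\bar P .
\end{equation}

\begin{proposition}[Cost of the estimator]\label{prop:cost}
The coefficients of $\widehat\G$ can be computed at cost $\lessapprox\eps^{-\kappa}$. Evaluating $\widehat\G$ at a new input costs $\lessapprox\eps^{-1/\min\{a,b\}}$.
\end{proposition}

\begin{proof}
Fix $B\in\mcE$ and an example. We read its amplitude, its $m$ leading input coordinates, $q$ output coordinates, and the at most $k$ bands $\Lambda_j$ with $\nu_j+\omega_j>0$. Each such band has size at most $\max\{P,\bar P,k\}$. By \eqref{eq:count}, all the $\Psi_{I,\omega}$ together involve $\lessapprox P\bar P$ Hermite products of degree at most $k$. Updating the coefficients takes $\lessapprox Pq$ operations. The block therefore costs $\lessapprox N_BP\bar Pq\le2\eps^{-\kappa}$, by Lemma~\ref{lem:vertex}. This also covers listing the required eigenvalues. The set $\mcE$ is downward closed and has $\lessapprox1$ elements, so it can be enumerated at cost $\lessapprox1$. Finally, evaluating $\widehat\G_B$ costs $\lessapprox Pq\le\eps^{-1/\min\{a,b\}}$.
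\end{proof}

For linear maps, neither cells nor traces are needed, and only logarithmic factors are lost.

\begin{proposition}[Linear operators]\label{prop:linear}
In either design, there is an estimator that uses $\lceil\eps^{-1/\gamma_{\rm lin}}\rceil$ examples, returns a linear map, has risk $\lesssim\eps L^2$ on $\mcO$, and costs $\lesssim_{\log}\eps^{-\kappa_{\rm lin}}$.
\end{proposition}

\begin{proof}
Consider the $O(L^2)$ pairs $P=2^j$, $q=2^{j'}$ with $P^aq^b\le1/\eps$, and define $N_B$ as before with $\bar P=1$. For $P\le n<2P$, estimate $\Pi_{j'}\G e_n$ by the average of $x_n\Pi_{j'}f/(\tau\sigma_n)$ over $N_B$ examples. Set all other blocks to zero.

Each summand is unbiased and has second moment $\lesssim P^{2\alpha}q^\beta$. Bounding the operator norm by the Hilbert--Schmidt norm, a retained block has expected loss $\lesssim P^{-a}q^{-b}(P^{2\alpha+1}q^\beta/N_B)^{1/2}\le\eps$. The other blocks contribute $\lesssim\sum_{P^aq^b>1/\eps}P^{-a}q^{-b}\lesssim\eps L$. A retained block costs $O(N_BPq)$. The first three columns of the table in Lemma~\ref{lem:vertex} bound the sample size and the cost.
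\end{proof}

\subsection{Optimality among all algorithms}

\begin{proposition}[Cost lower bound]\label{prop:costlower}
Suppose that an algorithm makes at most $T$ measurements and performs arbitrary computations. If its risk on $\mcH$ is at most $\eps$, then $T\gtrsim_{\log}\eps^{-\kappa}$. If its risk on $\mcO$ is at most $\eps$, then $T\gtrsim_{\log}\eps^{-\kappa_{\rm lin}}$.
\end{proposition}

\begin{proof}
The examples are independent and identically distributed, so we may number them in order of first use. Only the first $T$ are then used, and Case 1 of Proposition~\ref{prop:lower} gives $T\gtrsim\eps^{-2}$. In Cases 2--4, reveal everything about these $T$ examples except their hidden vectors. Each measurement is then a known number plus a known linear functional of one hidden vector. The algorithm is thus a $T$-query procedure, and the bounds on $T$ displayed in those cases apply. They form the second row of the table in Lemma~\ref{lem:vertex}. For $\mcO$ we use Cases 1--3 only.
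\end{proof}

\appendix
\section{Auxiliary materials}\label{app}

\subsection{Expansion}\label{app:exp}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
In the mixed design, the first claim is Taylor's formula at $v^-$ with increment $\sum_jv_{\Lambda_j}$. In the Gaussian design, complexify $F$. The law of $z+\mathrm iz'$ is invariant under multiplication by complex numbers of modulus one. Every homogeneous polynomial of positive degree in $z+\mathrm iz'$ therefore has mean zero, and
\[
F(v)=\E F(v+z+\mathrm iz').
\]
Expand the right side at $v^-+z$, with increment $\sum_jv_{\Lambda_j}+\mathrm i\sum_jz'_{\Lambda_j}$. Terms of odd order in some $z'_{\Lambda_j}$ have mean zero, and the others are \eqref{eq:component}. In both designs the series converges absolutely, because $\sum_j\|v_{\Lambda_j}\|<\infty$, while $\|z\|$ and $\sum_j\|z'_{\Lambda_j}\|$ have moments of all orders.

Let $\partial^I$ denote partial derivatives along the $e_n$. The multinomial theorem gives
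\[
\frac{\partial_v^\nu}{\nu!}=\sum_{I\in\mcI_\nu}(v/\sigma)^I\frac{\sigma^I\partial^I}{I!},\qquad
\frac{\E\,\partial_{g^+}^{2\omega}}{(2\omega)!}=2^{-|\omega|}\sum_{J\in\mcI_\omega}\frac{\sigma^{2J}\partial^{2J}}{J!},
\]
where the second identity uses $\E x_n^{2l}=(2l)!/(2^ll!)$. Hence
\begin{equation}\label{eq:coord}
F^{\nu,\omega}(v)=\Big(-\frac12\Big)^{|\omega|}\sum_{I\in\mcI_\nu}\sum_{J\in\mcI_\omega}\frac{(v/\sigma)^I}{I!\,J!}\,\sigma^{I+2J}\,\E(\partial^{I+2J}F)(v^-+z).
\end{equation}
Given $\tau$, the parts $u^-$ and $u^+$ are independent, and $y\mapsto F(y+u^+)$ equals its expansion in the $\ell_{Q,\mu}$. Integrating over $u^-$ and summing over $\mu$ turns the right side of \eqref{eq:reproduce} into
\[
\sum_{I\in\mcI_\nu}(v/\sigma)^I\,\E\big[\chi(\tau)\tau^{-|I|}\Psi_{I,\omega}(x)F(v^-+\tau g^+)\big].
\]
For fixed $\tau$ and any multi-index $M$ on the modes $n>m$, Gaussian integration by parts gives
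\[
\E[\He_M(x)F(v^-+\tau g^+)]=\tau^{|M|}\sigma^M\,\E(\partial^MF)(v^-+\tau g^+).
\]
In the Gaussian design this yields \eqref{eq:coord} at once. In the mixed design, $\omega=0$, and $\E(\partial^IF)(v^-+\tau g^+)$ is a polynomial in $\tau$ of degree at most $k$. By \eqref{eq:chi}, averaging against $\chi$ evaluates it at $\tau=0$, which again yields \eqref{eq:coord}.
\end{proof}

\subsection{Localization}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
A cell has diameter at most $L^{-1}$, and $\|v^+\|\lesssim m^{-a}$ for $v\in K$. The covariance of $g^+$ has trace $\lesssim m^{1-2\alpha}$ and norm $\lesssim m^{-2\alpha}$. By Gaussian concentration,
\[
(\E\|g^+\|^l)^{1/l}\lesssim m^{-\alpha}(\sqrt m+\sqrt l)\lesssim L^{1/2-\alpha\vartheta},\qquad1\le l\le L .
\]
These three bounds are all $O(L^{-2\zeta})$. This proves (ii), and shows that $\|v-v_Q\|/\delta\le L^{-\zeta}$ on $K_Q$. The Taylor remainder there is at most $2RL^{-\zeta k}\le2R\eps$, which is (i). Markov's inequality with $l=\lfloor L\rfloor$ gives $\mathbb P(\Omega^c)\le NL^{-\zeta\lfloor L\rfloor}\le\eps^2$.

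For (iii), comparing $y$ with $v_Q^-$ gives
\[
\sum_{n\le m}y_n^2/\sigma_n^2\lesssim m^{2(\alpha-a)_+}+m^{2\alpha+1}L^{-2\alpha-2}\lesssim m^{2(\alpha-a)_+}.
\]
Since $\sigma_n\le1$, it follows that $\pi_\tau(y)\ge(8\pi)^{-m/2}\exp(-Cm^{2(\alpha-a)_+})$. Also $|Q|=L^{-(\alpha+1)m}$. Now apply \eqref{eq:small}.
\end{proof}

\subsection{Bias}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
For a block $B$, put $l=|\nu|+2|\omega|$ and $M_B=l!/(\nu!(2\omega)!)\ge1$. Let $\iota=1/\log L$. Only $O(\log L)$ indices $j$ have $\bar p_j=1$, so the multinomial theorem and \eqref{eq:small} give
\begin{equation}\label{eq:rankin}
\sum_BM_BW_B^{-\iota}\le\sum_{j'}2^{-j'b\iota}\sum_{l\le k}\Big(\sum_jp_j^{-a\iota}+\sum_j\bar p_j^{\,-(\alpha-1/2)\iota}\Big)^l\le(C\log L)^{k+1}\lessapprox1 .
\end{equation}
Since $\eps^{-\iota}\lessapprox1$, we obtain $|\mcE|\le\sum_B(\eps W_B)^{-\iota}\lessapprox1$.

By Definition~\ref{def:class}, for every $y\in H^s$,
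\[
\|D^lF_Q(y)\|\le R\,l!\,\delta^{-l}\sum_{n=l}^k\binom nl\Big(\frac{\|y-v_Q\|}\delta\Big)^{n-l}.
\]
Lemma~\ref{lem:local}(ii) then gives $\E\|D^lF_Q(v^-+z)\|\le C^kl!$. Next, $\|v_{\Lambda_j}\|\le Cp_j^{-a}$, and the moments of the chi-square law give
\[
\E\|z'_{\Lambda_j}\|^{2\omega_j}\le\big(Cp_j^{-2\alpha}(p_j+k)\big)^{\omega_j}\le\big(C\bar p_j^{\,1-2\alpha}\big)^{\omega_j}.
\]
For $p_j\le k$, the last step uses $p_j^{2\alpha}\ge m^{2\alpha}\ge L\ge k$. The variables $z$ and $z'_{\Lambda_j}$, $j\ge0$, are independent. Inserting these bounds in \eqref{eq:component} therefore gives
\[
\|\Pi_{j'}F_Q^{\nu,\omega}(v)\|_{H^{-t'}}\le C^kM_BW_B^{-1}.
\]
Outside $\mcE$ we have $W_B^{-1}\le\eps^{1-\iota}W_B^{-\iota}$, and \eqref{eq:rankin} completes the proof.
\end{proof}

\subsection{Variance}\label{app:var}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Put $\G^\circ(u)=\G(u)\mathbf 1\{\|u^+\|\le\delta/4\}$. On $\Omega$ the data coincide with those generated by $\G^\circ$. It thus suffices to bound the expectation, without the indicator, for data generated by $\G^\circ$. Fix $\mu$ and $I\in\mcI_\nu$, and write $\Phi=\Phi_{Q,\mu,I,\omega}$.

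\paragraph{Step 1: size of the features.}
We have $(I+2J)!\le3^kI!\,(J!)^2$. Orthogonality and \eqref{eq:count} give
\[
\E\Psi_{I,\omega}^2=4^{-|\omega|}\sum_{J\in\mcI_\omega}\frac{(I+2J)!}{(I!\,J!)^2}\le24^k\bar P .
\]
Given $\tau$, the first factor of $\Phi$ is independent of $\Psi_{I,\omega}$. Its second moment is at most $\sup_Q(|Q|\pi_\tau)^{-1}$. Lemma~\ref{lem:local}(iii) and $\E\chi^2\le C^k$ now give $\E\Phi^2\lessapprox\bar P$.

\paragraph{Step 2: comparison with the Taylor polynomial.}
Let $u^-\in Q$ and $D=\|u-v_Q\|/\delta$. If $\|u^+\|\le\delta/4$, then $D\le1/2$, so $\|\G^\circ(u)\|\le2R$ and $\|\G^\circ(u)-F_Q(u)\|\le2RD^{k+1}$. Otherwise $\G^\circ(u)=0$ and $D\ge1/8$, so $\|F_Q(u)\|\le R\sum_{n\le k}D^n\le2R(8D)^k$. In both cases $\|\G^\circ(u)-F_Q(u)\|\le2R(8D)^k$. By Lemma~\ref{lem:local}(ii) and \eqref{eq:small},
\[
\E\big[\mathbf 1_Q(u^-)\|\G^\circ(u)-F_Q(u)\|^2\big]\lessapprox\eps^{2/\gamma}\le1/N_B .
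\]

\paragraph{Step 3: one coefficient.}
Let $c_{\mu,I}=\E[\Phi\,\Pi_{j'}F_Q(u)]$. By Cauchy--Schwarz and Steps 1 and 2, the squared distance from $\E\widehat c_{B,Q,\mu,I}$ to $c_{\mu,I}$ is $\lessapprox\bar P/N_B$. The noise is independent of $(u,\tau)$ and satisfies $\E\|\Pi_{j'}w\|^2\lesssim q^{2\eta+1}$. Moreover $\|\G^\circ(u)\|\le2R$ wherever $\Phi\ne0$. The variance is therefore $\lesssim q^\beta\,\E\Phi^2/N_B$, and
\[
\E\|\widehat c_{B,Q,\mu,I}-c_{\mu,I}\|^2\lessapprox\bar Pq^\beta/N_B .
\]

\paragraph{Step 4: the supremum over test inputs.}
For $v\in K$,
\[
\sum_{I\in\mcI_\nu}(v/\sigma)^{2I}\le\prod_j\Big(\sum_{n\in\Lambda_j}v[n]^2/\sigma_n^2\Big)^{\nu_j}\le C^kP^{2(\alpha-a)}.
\]
By \eqref{eq:reproduce} and Cauchy--Schwarz,
\[
\|\widehat\G_B-\Pi_{j'}F_Q^{\nu,\omega}\|_{K_Q}\lessapprox q^{-b}P^{\alpha-a}\sum_\mu\Big(\sum_{I\in\mcI_\nu}\|\widehat c_{B,Q,\mu,I}-c_{\mu,I}\|^2\Big)^{1/2}.
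\]
The right side has expectation $\lessapprox q^{-b}P^{\alpha-a}(P\bar Pq^\beta/N_B)^{1/2}=\eps\,(n_B/N_B)^{1/2}\le\eps$.
\end{proof}

\subsection{Adaptive queries}\label{app:query}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
We include the internal randomness of the procedure in the transcript. By Gram--Schmidt, we may assume that each query is a unit vector $\psi$ orthogonal to the earlier queries to the same example. Redundant queries are replaced by arbitrary new ones. Each query is determined by the past. By induction, the examples are therefore independent given the past, and each is conditioned only on its own visible part and its own answers. We will use that the largest square among $T$ standard Gaussians has mean $O(\log(2T))$.

\paragraph{Part (i).}
The visible parts have the same law for all $\theta$, because $\|\theta\|_2$ is constant. Consider a query $\psi$ to example $i$. Let $\Pi$ project onto the earlier queries to that example, and put
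\[
\bar\theta=\tau_i\theta,\qquad z=\Pi x_i,\qquad r=y_i-\langle\bar\theta,z\rangle,\qquad A=\langle\psi,\bar\theta\rangle,\qquad V=1+\|\bar\theta\|_2^2-\|\Pi\bar\theta\|_2^2 .
\]
Then $\|\bar\theta\|_2\le1/2$ and $1\le V\le5/4$. Given the past, the answer $Y$ has law $\mathcal N(Ar/V,\,1-A^2/V)$, and $\xi_i$ has mean $r/V$.

Let primes denote the same quantities under $\theta^{(n)}$. Then
\[
|A-A'|\le4h|\psi_n|,\qquad|r-r'|\le4h|z_n|,\qquad|V-V'|\le8h|(\Pi\bar\theta)_n|+16h^2 .
\]
In particular, $\sum_n(A-A')^2$ and $\sum_n(V-V')^2$ are $O(h^2)$. The two conditional variances lie in $[3/4,1]$ and differ by at most $|A-A'|+|V-V'|$. The two conditional means differ by at most
\[
|A|\,|r|\,|V-V'|+|A|\,|r-r'|+|A-A'|\,(|r|+|r-r'|).
\]
Summed over $n$, the conditional divergences of this step are therefore
\[
\lesssim h^2\big(1+r^2+(A^2+h^2)\|z\|_2^2\big).
\]
The queries to one example are orthonormal, so their values of $A^2+h^2$ add up to at most $1/4+ph^2\le1$. Also, $\|z\|_2^2$ is at most the sum of $Y^2$ over all queries to that example. Since $\E Y^2\le1+\E r^2$, the chain rule gives
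\[
\sum_n\dkl(\mathbb P_\theta\|\mathbb P_{\theta^{(n)}})\lesssim h^2\sum_{\rm steps}\E(1+r^2+Y^2)\lesssim h^2\sum_{\rm steps}\E(1+r^2).
\]
By Jensen's inequality, $\E r^2\lesssim\E\max_{i\le T}\xi_i^2\lesssim\log(2T)$ at every step. The sum is thus $\lesssim h^2T\log(2T)$, and \eqref{eq:assouad} applies.

\paragraph{Part (ii).}
Draw $\theta$ from $\mathcal N(0,h^2I)$. Each answer is $\tau_ix_i\langle\psi,\theta\rangle$ plus a fresh standard Gaussian. The posterior is therefore Gaussian with precision $h^{-2}I+\Gamma$, where $\Gamma=\sum_{\rm steps}(\tau_ix_i)^2\psi\psi^\top$. We have $\operatorname{rank}\Gamma\le T$ and $\E\operatorname{Tr}\Gamma\lesssim T\log(2T)$.

Under either hypothesis, with probability at least $1/2$, at most $p/2$ eigenvalues of $\Gamma$ exceed $h^{-2}$. On that event, at least $p/2$ eigenvalues of the posterior covariance are at least $h^2/2$. By Anderson's inequality, $\|\widehat\theta-\theta\|_2^2$ then stochastically dominates $(h^2/2)\chi^2_{\lceil p/2\rceil}$, conditionally on the transcript. For large $p$, the law of large numbers gives
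\[
\mathbb P\big(\|\theta\|_2\le2h\sqrt p,\ \ \|\widehat\theta-\theta\|_2\ge h\sqrt p/4\big)\ge1/4 .
\]
Some $\theta$ in the prescribed ball therefore has risk at least $h\sqrt p/16$.

\paragraph{Part (iii).}
By Le Cam's bound it suffices to prove $\dkl(\mathbb P_0\|\mathbb P_h)\lesssim h^2T\log(2T)$. We work under $\mathbb P_0$, where the $y_i$ and the successive answers are independent standard Gaussians. Let $T_i$ be the number of queries to example $i$, and split
\[
h(\|x_i\|_2^2-p)=S_i+U_i .
\]
Here $S_i$ is the sum of $h(Y^2-1)$ over the answers $Y$ from that example. Given the transcript, the $U_i$ are independent, with law $h(\chi^2_{p-T_i}-(p-T_i))$. The likelihood ratio of the transcript is the conditional expectation of the likelihood ratio of the complete data. With $r_i=y_i-S_i$, it equals
\[
\prod_{i\le T}e^{y_iS_i-S_i^2/2}M_i,\qquad M_i=\E\big[e^{r_iU_i-U_i^2/2}\,\big|\,\text{transcript}\big].
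\]

We bound $M_i$ from below. Conditionally on the transcript, $U_i$ has mean zero and variance $V_i=2h^2(p-T_i)\le h$. Its third moment is $8h^3(p-T_i)\le h^2$. Its absolute moments of order $l=4,5,6$ are $\lesssim(h^2p)^{l/2}\le h^2$. The inequality $e^Z\ge1+Z+Z^2/2+Z^3/6$ thus gives
\[
M_i\ge1+D_i,\qquad D_i=\tfrac12V_i(r_i^2-1)-Ch^2(1+|r_i|^3).
\]
If $D_i\ge-1/2$, then $\log M_i\ge D_i-D_i^2$. Otherwise Jensen's inequality gives $\log M_i\ge-V_i/2>D_i$. In both cases,
\[
-\log M_i\le h^2(p-T_i)(1-r_i^2)+Ch^2(1+r_i^6).
\]
Since $hp\le1$, the first term on the right is at most
\[
h^2p(1-y_i^2)+h^2T_iy_i^2+2h|y_iS_i|\le h^2p(1-y_i^2)+h^2(T_i+1)y_i^2+S_i^2 .
\]

It remains to take expectations. We have $\E(1-y_i^2)=0$ and $\E\sum_iT_iy_i^2\le T\,\E\max_iy_i^2\lesssim T\log(2T)$. The $S_i$ are sums of martingale increments, so $\E\sum_iy_iS_i=0$ and $\E\sum_iS_i^2=2h^2T$. Finally, $S_i$ is the conditional expectation of $h(\|x_i\|_2^2-p)$ given the transcript, so $\E r_i^6\lesssim1$. Altogether,
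\[
\dkl(\mathbb P_0\|\mathbb P_h)=\E\sum_{i\le T}\Big(-y_iS_i+\tfrac12S_i^2-\log M_i\Big)\lesssim h^2T\log(2T).\qedhere
\]
\end{proof}

\end{document}
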